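\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Gibbs-non-Gibbs transition in the fuzzy Kac-Potts model:
A short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Henning, Kraaij and K\"ulske that the
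fuzzy Potts model with Kac interaction has the same Gibbs-non-Gibbs threshold as
its mean-field version. The proof includes the cases which those authors take
from earlier work of Jahnel and K\"ulske. It consists of a counting lemma, one
inequality for Ising classes, and the observation that corners of convex
functions cannot cancel. Exactly at the threshold, the original assertion of
non-Gibbsianness turns out to be false for some continuous interactions. We prove
it for all interactions for which it is true, and characterize these.
\end{abstract}

\noindent{\bf AMS 2000 subject classification:} 82B20, 82B26.

\smallskip
\noindent{\bf Keywords:} Fuzzy Potts model, Kac model, sequential Gibbs
property, hidden convexity, first-order transition.

\section{Introduction}

In a Gibbsian system, the law of one spin given all the others depends
continuously on the conditioning. A local transformation can destroy this
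property, because the variables which it hides may undergo a phase transition
\cite{EFS93}. For mean-field and Kac systems the property is formulated through
limits of single-site kernels along sequences of growing volumes
\cite{HK04,FHM14}.

A basic example is the fuzzy Potts model, in which the $q$ colours are grouped
into classes and only the class of each spin is observed. H\"aggstr\"om and
K\"ulske \cite{HK04} found its Gibbs-non-Gibbs threshold in mean field. Jahnel and
K\"ulske \cite{JK17} obtained the same threshold for a Kac interaction on the
torus, leaving open the case of low-temperature classes of size two, the Ising
classes. Henning, Kraaij and K\"ulske \cite{HKK19} settled that case.

The resulting proof, which is the only one we know of, has several layers. It
starts from a large deviation principle for measure-valued profiles of diluted
Potts models. For an Ising class, the minimizers of the rate function are then
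shown to have constant sign, to stay away from $\pm1$, and to solve a stationarity
equation. Uniqueness up to sign follows from a comparison of subsolutions, and is
finally converted into convergence of the laws of the profiles. We ask:

\smallskip
\emph{How much of this analysis does the single-site kernel require?}
\smallskip

For an Ising class, the kernel sees a magnetization profile $f$ only through the
products $f(u)f(v)$. By comparing two profiles $f,g$ with
$\sqrt{(f^2+g^2)/2}$, we find in a few lines that these products nearly agree for
any two \emph{almost} minimizers of the free energy
(Proposition~\ref{prop:ising}). This replaces the variational analysis. Since
almost minimizers suffice, we need neither compactness nor the existence of
minimizers, and a multinomial count replaces the large deviation principle. To
prove non-Gibbsianness we do not evaluate any low-temperature kernel. We show that
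convergence of the kernels would make a certain convex function differentiable at
a point where it has a corner. The only result on Potts models that we quote is
the classical mean-field theorem of Ellis and Wang, which identifies the critical
temperature and which the earlier proof uses too.

Several ingredients are known. The factorization over classes and the choice of a
flat bad profile come from \cite{HK04,JK17}, and our estimate for
high-temperature classes is a form of the comparison with mean field in
\cite{JK17}. Block averaging for Kac interactions goes back to \cite{LP66}.
Comparison with the root mean square is the ``hidden convexity'' device from the
calculus of variations, see \cite{BBL81,BF14}; we use it with a remainder term.

One point of the statement needs correction. In \cite{JK17,HKK19} the model is
asserted to be non-Gibbs also \emph{at} the critical temperature, for every
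admissible interaction $J$. There the answer in fact depends on the Riemann sums
of $J$. The assertion holds for all smooth $J$, but fails for some Lipschitz $J$
(Remark~\ref{rem:endpoint}). We give the exact criterion.

Section~\ref{sec:model} contains the model, the theorem and our two tools.
Section~\ref{sec:proofs} proves the theorem away from the critical temperature,
and then proves the tools. The critical temperature, which requires estimates
beyond the exponential scale, is treated in two appendices. Numbered results of
\cite{JK17,HKK19} are quoted from the arXiv versions.

\section{Model and main results}\label{sec:model}

\subsection{The Kac-Potts model}

Write $\lambda$ for Lebesgue measure on $\bT^d=\bR^d/\bZ^d$, and
$\bT^d_n\subseteq\bT^d$ for the grid of mesh $1/n$, which has $N=n^d$ sites. Fix
a continuous symmetric function $J>0$ on $\bT^d$ with $\int J\dd\lambda=1$. At
inverse temperature $\beta\ge0$, the Kac-Potts measure on
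$\{1,\dots,q\}^{\bT^d_n}$ is
\begin{equation}\label{eq:model}
\mu_n(\sigma)=\frac1{Z_n}\exp\Big\{\frac\beta N\sum_{x,y\in\bT^d_n}
J(x-y)1_{\sigma(x)=\sigma(y)}\Big\}.
\end{equation}

We represent $r$ colours by the vectors
$\theta_a=e_a-(\frac1r,\dots,\frac1r)\in\bR^r$, so that
$\theta_a\cdot\theta_b=1_{a=b}-\frac1r$. A point $m$ of their convex hull $S_r$
satisfies $|m|\le1$ and is the mean of the colour distribution
$(\frac1r+m_a)_a$. The relative entropy of this distribution with respect to the
uniform one is the continuous convex function
\[
I(m)=\sum_{a=1}^r\Big(\frac1r+m_a\Big)\log(1+rm_a).
\]
For $r\ge3$, the mean-field model ($J\equiv1$) has critical inverse temperature
\[
\beta_c(r)=\frac{r-1}{r-2}\log(r-1),
\]
which is strictly increasing in $r$.\footnote{The value usually quoted is twice
as large. It belongs to the normalization $\beta/(2N)$ in \eqref{eq:model}. We
keep the Hamiltonian of \cite{JK17,HKK19}.} We use this fact in the following
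form.

\begin{theorem}[Ellis and Wang \cite{EW90}; see {\cite[Theorem 3.1]{CET05}}]
\label{thm:EW}
Let $r\ge3$. Then $I(m)\ge\beta_c(r)|m|^2$ on $S_r$. Equality holds exactly at
$0$, at $m_*:=\frac{r-2}{r-1}\theta_1$, and at the coordinate permutations of
$m_*$.
\end{theorem}

\subsection{Sequential Gibbsianness for the fuzzy model}

Let $1<s<q$, and split the colours into $s$ classes of sizes
$r_1,\dots,r_s\ge1$. The \emph{fuzzy Kac-Potts measure} $\mu_n^T$ is the image of
$\mu_n$ under the map $T$ which replaces every colour by its class.

A \emph{conditioning} consists of a site $u\in\bT^d_n$ and a partition
$\boldsymbol\Lambda=(\Lambda_1,\dots,\Lambda_s)$ of $\bT^d_n\setminus\{u\}$, with
empty parts allowed. Let $\gamma_n^u(k\,|\,\boldsymbol\Lambda)$ be the
$\mu_n^T$-probability of class $k$ at $u$, given class $i$ on $\Lambda_i$ for all
$i$. For sets $\Lambda_n\subseteq\bT^d_n$, write $\Lambda_n\Rightarrow\rho$ if
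$N^{-1}\sum_{x\in\Lambda_n}\delta_x$ converges weakly to the measure $\rho$. A
\emph{profile} is a vector $\nu=(\nu[1],\dots,\nu[s])$ of non-negative measures
with sum $\lambda$. Conditionings $(u_n,\boldsymbol\Lambda_n)$ \emph{converge} to
$(u,\nu)$ if $u_n\to u$ and $\Lambda_{n,i}\Rightarrow\nu[i]$ for all $i$.

\begin{definition}
A profile $\nu$ is \emph{regular} if, for each $u\in\bT^d$, the kernels
$\gamma_n^{u_n}(\cdot\,|\,\boldsymbol\Lambda_n)$ converge to one and the same
limit along all sequences of conditionings converging to $(u,\nu)$. The model is
\emph{sequentially Gibbs} if every profile is regular.
\end{definition}

This is the notion of \cite{HKK19}. There a profile is called good if it has a
neighbourhood of regular profiles, and all profiles are required to be good. To
state the theorem, put
\[
\bar J_n=\frac1N\sum_{x\in\bT^d_n}J(x),\qquad\text{so that }\bar J_n\to1.
\]

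\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item If no class has more than two colours, the fuzzy Kac-Potts model is
sequentially Gibbs at every $\beta\ge0$.
\end{enumerate}
Otherwise, let $r_*=\min\{r_i:r_i\ge3\}$.
\begin{enumerate}
\item[(b)] For $\beta<\beta_c(r_*)$ the model is sequentially Gibbs.
\item[(c)] For $\beta>\beta_c(r_*)$ it is not sequentially Gibbs.
\item[(d)] For $\beta=\beta_c(r_*)$ it fails to be sequentially Gibbs if and only
if
\begin{equation}\label{eq:criterion}
\liminf_{n\to\infty}n^d(1-\bar J_n)<+\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:endpoint}
This is \cite[Theorem 2.6]{HKK19}, except that non-Gibbsianness at
$\beta_c(r_*)$ is stated there, and in \cite[Theorem 2.7]{JK17}, without
\eqref{eq:criterion}. The condition holds if $J$ is $C^\infty$ or positive
definite, since then $\bar J_n-1=\sum_{k\in\bZ^d\setminus\{0\}}\hat J(nk)$ is
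rapidly decaying or non-negative, respectively. It cannot be dropped. Take
$d\ge3$ and $J(u)=\frac56+u_1(1-u_1)$, where $u_1\in[0,1]$ is the first
coordinate of $u$. Then $\bar J_n=1-\frac1{6n^2}$, so \eqref{eq:criterion} fails
and the model is sequentially Gibbs at $\beta_c(r_*)$.
\end{remark}

At $\beta=0$ the kernels are constant, so we assume $\beta>0$ from now on.

\subsection{A representation for the kernels and a counting lemma}

For $\Lambda\subseteq\bT^d_n$ and $\xi\in\{\theta_1,\dots,\theta_r\}^\Lambda$, set
\[
h_\xi(u)=\frac1N\sum_{y\in\Lambda}J(u-y)\xi_y,\qquad
Q(\xi)=\sum_{x\in\Lambda}\xi_x\cdot h_\xi(x),\qquad
Z_{\Lambda,\beta,r}=r^{-|\Lambda|}\sum_\xi e^{\beta Q(\xi)}.
\]
Let $\mu_{\Lambda,\beta,r}$ be the probability measure proportional to
$e^{\beta Q}$. The fields $h_\xi$ are uniformly bounded and equicontinuous,
because $J$ is uniformly continuous.

Spins in different classes do not interact. Hence the fuzzy configuration with
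level sets $\Lambda_1,\dots,\Lambda_s$ has probability
\begin{equation}\label{eq:factor}
\frac1{Z_n}\prod_{i=1}^sW_{r_i}(\Lambda_i),\qquad
W_r(\Lambda)=r^{|\Lambda|}
\exp\Big\{\frac\beta{rN}\sum_{x,y\in\Lambda}J(x-y)\Big\}Z_{\Lambda,\beta,r}.
\end{equation}
Adding a site $u$ with spin $\theta_a$ increases $Q$ by
$2\theta_a\cdot h_\xi(u)+(1-\frac1r)J(0)/N$. Computing
$W_r(\Lambda\cup\{u\})/W_r(\Lambda)$ and dropping the common factor
$e^{\beta J(0)/N}$, we obtain, as in \cite[Proposition 2.4]{JK17},
\begin{equation}\label{eq:kernel}
\gamma_n^u(k\,|\,\boldsymbol\Lambda)\ \propto\
r_k\exp\Big\{\frac{2\beta}{r_kN}\sum_{y\in\Lambda_k}J(u-y)\Big\}
D_{r_k}(u,\Lambda_k),
\end{equation}
where
\[
D_r(u,\Lambda)=\mu_{\Lambda,\beta,r}\big[\psi(h_\xi(u))\big],\qquad
\psi(h)=\frac1r\sum_{a=1}^re^{2\beta\theta_a\cdot h}.
\]
The weights in \eqref{eq:kernel} are bounded away from $0$ and $\infty$.

For a measure $0\le\rho\le\lambda$ and a measurable $m:\bT^d\to S_r$, define the
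field $(J*m\rho)(u)=\int J(u-v)m(v)\dd\rho(v)$, the energy and the free energy
\[
E_\rho(m)=\int m\cdot(J*m\rho)\dd\rho,\qquad
F_\rho(m)=\int I(m)\dd\rho-\beta E_\rho(m).
\]
Call $m$ an \emph{$\eps$-minimizer} if $F_\rho(m)\le\inf F_\rho+\eps$. The case
$\rho=0$ is allowed throughout.

\begin{lemma}\label{lem:count}
Let $r\ge1$ and $\Lambda_n\Rightarrow\rho\le\lambda$.
\begin{enumerate}[(a)]
\item $N^{-1}\log Z_{\Lambda_n,\beta,r}\to-\inf F_\rho$.
\item Let $\eps>0$. With $\mu_{\Lambda_n,\beta,r}$-probability tending to one,
there is an $\eps$-minimizer $m$, depending on $\xi$, with
$\|h_\xi-J*m\rho\|_\infty\le\eps$ and $|Q(\xi)/N-E_\rho(m)|\le\eps$.
\end{enumerate}
\end{lemma}

\subsection{Almost minimizers for Ising classes}

For $r=2$, write $m=f\theta_1$ with $f:\bT^d\to[-1,1]$, and write $F_\rho(f)$ for
$F_\rho(m)$. Expanding $I$ in its power series gives
\begin{equation}\label{eq:isingF}
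F_\rho(f)=\sum_{j\ge1}\frac{\int f^{2j}\dd\rho}{2j(2j-1)}
-\frac\beta2\iint J(u-v)f(u)f(v)\dd\rho(u)\dd\rho(v).
\end{equation}
All we need to know about Ising classes is the following inequality.

\begin{proposition}\label{prop:ising}
Let $C=\max\{24,\,8/(\beta\min J)\}$. For all measurable
$f,g:\bT^d\to[-1,1]$,
\[
\iint\big(f(u)f(v)-g(u)g(v)\big)^2\dd\rho(u)\dd\rho(v)
\le C\big(F_\rho(f)+F_\rho(g)-2\inf F_\rho\big).
\]
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

We first deduce parts (a) to (c) of the theorem from Lemma~\ref{lem:count} and
Proposition~\ref{prop:ising}. These two are proved in Sections~\ref{sec:count}
and~\ref{sec:ising}.

\subsection{The Gibbs regime, proof of Theorem \ref{thm:main}(a) and (b)}
\label{sec:gibbs}

Let $u_n\to u$ and $\Lambda_n\Rightarrow\rho\le\lambda$. By \eqref{eq:kernel}, we
must show for each class size $r$ that $D_r(u_n,\Lambda_n)$ has a limit depending
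only on $(u,\rho)$. It suffices to check that
\begin{equation}\label{eq:diam}
\operatorname{diam}\big\{\psi\big((J*m\rho)(u)\big):
m\text{ is an $\eps$-minimizer}\big\}\to0\qquad\text{as }\eps\downarrow0.
\end{equation}
Indeed, the closures of these nested non-empty sets then shrink to one number,
determined by $(u,\rho)$. By Lemma~\ref{lem:count}(b) and equicontinuity, the
bounded variables $\psi(h_\xi(u_n))$ converge to this number in probability, and
hence in mean.

For $r=1$ we have $\psi\equiv1$.

For $r=2$ we have $\psi((J*m\rho)(u))=\cosh(\beta(J*f\rho)(u))$, which is a
continuous function of the bounded quantity
\[
(J*f\rho)(u)^2=\iint J(u-v)J(u-v')f(v)f(v')\dd\rho(v)\dd\rho(v').
\]
By Proposition~\ref{prop:ising} and the Cauchy-Schwarz inequality, this quantity
differs by at most $\|J\|_\infty^2\sqrt{2C\eps}$ between two $\eps$-minimizers.
So \eqref{eq:diam} holds at every $\beta$.

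For the remaining sizes, note that if $\rho\le t\lambda$ with $t\le1$, then
$2m(u)\cdot m(v)\le|m(u)|^2+|m(v)|^2$ gives, for any $r$,
\begin{equation}\label{eq:energy}
E_\rho(m)\le t\int|m|^2\dd\rho.
\end{equation}
If $r\ge3$, Theorem~\ref{thm:EW} yields
$F_\rho(m)\ge(\beta_c(r)-\beta t)\int|m|^2\dd\rho$, while $F_\rho(0)=0$. When
$\beta t<\beta_c(r)$, all $\eps$-minimizers therefore satisfy
$\|J*m\rho\|_\infty=O(\sqrt\eps)$. Thus \eqref{eq:diam} holds, and
\begin{equation}\label{eq:disordered}
D_r(u_n,\Lambda_n)\to\psi(0)=1\qquad
\text{if }r\ge3,\ \rho\le t\lambda,\ \beta t<\beta_c(r).
\end{equation}
In case (b) this applies with $t=1$ to every class of size $r\ge3$, because
$\beta<\beta_c(r_*)\le\beta_c(r)$. \qed

\subsection{The non-Gibbs regime, proof of Theorem \ref{thm:main}(c)}
\label{sec:nongibbs}

Choose a class $k$ of size $r_*$ and any other class $l$. Let
$t_c=\beta_c(r_*)/\beta\in(0,1)$. We show that the profile $\nu$ with
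$\nu[k]=t_c\lambda$ and $\nu[l]=(1-t_c)\lambda$ is not regular. To do so we move
the sites from class $l$ to class $k$ one at a time.

Give a site with first coordinate $i/n$, $0\le i<n$, the label
$i\bmod\lfloor\sqrt n\rfloor$. List the sites as $x_1,\dots,x_N$ in order of
non-decreasing label, and let $A_{n,j}=\{x_1,\dots,x_j\}$. If $j_n/N\to t$, then
$A_{n,j_n}$ occupies a fraction $t+o(1)$ of each full period of labels along the
first coordinate. These periods have vanishing diameter and cover all but $o(N)$
sites. Hence $A_{n,j_n}\Rightarrow t\lambda$, and the same holds for arbitrary
translates of these sets. Let $\eta_j$ be the fuzzy configuration equal to $k$ on
$A_{n,j}$ and to $l$ elsewhere.

For $\rho=t\lambda$, inequality \eqref{eq:energy} is an equality for constant
$m$. Therefore
\[
\varphi_r(t):=-\inf F_{t\lambda}=\max_{m\in S_r}\big\{\beta t^2|m|^2-tI(m)\big\}.
\]
By \eqref{eq:factor} and Lemma~\ref{lem:count}(a),
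$N^{-1}\log\big(Z_n\mu_n^T(\eta_{\lfloor tN\rfloor})\big)$ converges to
\[
p(t)=t\log r_k+(1-t)\log r_l+\frac{\beta t^2}{r_k}+\frac{\beta(1-t)^2}{r_l}
+\varphi_{r_k}(t)+\varphi_{r_l}(1-t).
\]
Every summand is convex in $t$, since $\varphi_r$ is a maximum of convex
functions. By Theorem~\ref{thm:EW}, $\varphi_{r_k}(t)=0$ for $t\le t_c$, and the
choice $m=m_*$ gives $\varphi_{r_k}(t)\ge\beta|m_*|^2t(t-t_c)$. So
$\varphi_{r_k}$ has a corner at $t_c$. Adding convex functions cannot remove it,
and $p$ is not differentiable at $t_c$.

Now suppose that $\nu$ is regular. The increment
\[
c_{n,j}=\log\mu_n^T(\eta_j)-\log\mu_n^T(\eta_{j-1})
\]
is the logarithm of the ratio of the conditional probabilities of $k$ and $l$ at
$x_j$, given $\eta_j$ elsewhere. By translation invariance we may move $x_j$ to
the origin. Regularity then provides $c\in\bR$ such that $c_{n,j_n}\to c$
whenever $j_n/N\to t_c$. Equivalently, for each $\eps>0$ there is $\delta>0$ such
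that $|c_{n,j}-c|\le\eps$ for all large $n$ and all $j$ with
$|j/N-t_c|\le\delta$. Summing over $j$ and dividing by $N$, we get
\[
|p(t)-p(t_c)-c(t-t_c)|\le\eps|t-t_c|\qquad\text{for }|t-t_c|<\delta.
\]
Thus $p$ is differentiable at $t_c$, a contradiction. \qed

\subsection{Counting, proof of Lemma \ref{lem:count}}\label{sec:count}

Fix $\delta>0$. Partition $\bT^d$ into finitely many cubes, so small that
$J(u-v)$ varies by at most $\delta$ on each product of two cubes. Since
$\rho\le\lambda$, we have $|\Lambda_n\cap B|/N\to\rho(B)$ for every cube $B$. Let
$m^\xi$ be the step function whose value on $B$ is the average of $\xi$ over
$\Lambda_n\cap B$, or $0$ if this set is empty. The set $\mathcal M_n$ of step
functions arising in this way has size polynomial in $N$.

Write $\approx$ for equality up to $O(\delta)+o(1)$ as $n\to\infty$, uniformly in
$\xi$ and $u$, where the constant in $O(\delta)$ depends only on $\beta$.
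Replacing $J(u-v)$ by a constant on each product of cubes shows that
\begin{equation}\label{eq:blocks}
h_\xi(u)\approx(J*m^\xi\rho)(u),\qquad Q(\xi)/N\approx E_\rho(m^\xi).
\end{equation}
By the standard bounds on multinomial coefficients, the fraction of
configurations of $M$ spins with a given attainable average $z$ lies between
$(M+1)^{-r}e^{-MI(z)}$ and $e^{-MI(z)}$. Applying this in each cube gives
\begin{equation}\label{eq:types}
\frac1N\log\Big(r^{-|\Lambda_n|}\sum_{\xi:\,m^\xi=m}e^{\beta Q(\xi)}\Big)
\approx-F_\rho(m),\qquad\text{uniformly in }m\in\mathcal M_n.
\end{equation}

Moreover, $\min_{\mathcal M_n}F_\rho\approx\inf F_\rho$. To see this, replace an
arbitrary $m$ by its $\rho$-average on each cube with $\rho(B)>0$. This changes
$E_\rho$ by at most $2\delta$ and, by Jensen's inequality, does not increase
$\int I(m)\dd\rho$. On each such cube the attainable averages become dense in
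$S_r$, so rounding to an element of $\mathcal M_n$ costs $o(1)$.

Summing over the polynomially many elements of $\mathcal M_n$, we find
$N^{-1}\log Z_{\Lambda_n,\beta,r}\approx-\inf F_\rho$. As $\delta$ is arbitrary,
(a) follows. If $\delta$ is small compared with $\eps$, then \eqref{eq:types}
also shows that the event $F_\rho(m^\xi)>\inf F_\rho+\eps$ has exponentially
small probability. With \eqref{eq:blocks}, this proves (b) for $m=m^\xi$. \qed

\subsection{The Ising inequality, proof of Proposition \ref{prop:ising}}
\label{sec:ising}

Let $w=\sqrt{(f^2+g^2)/2}$, which takes values in $[0,1]$. Abbreviate $f=f(u)$ and
$f'=f(v)$, and likewise for $g$ and $w$. By convexity,
$f^{2j}+g^{2j}-2w^{2j}\ge0$ for all $j\ge1$. For $j=2$ this expression equals
$\frac12(f^2-g^2)^2$. Next,
\[
(2ww')^2-(ff'+gg')^2=(fg'-gf')^2.
\]
Hence $|ff'+gg'|\le2ww'\le2$ and $2ww'-ff'-gg'\ge\frac14(fg'-gf')^2$. Inserting
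these bounds into \eqref{eq:isingF} yields
\[
F_\rho(f)+F_\rho(g)-2F_\rho(w)\ge\frac1{24}\int(f^2-g^2)^2\dd\rho
+\frac{\beta\min J}8\iint(fg'-gf')^2\dd\rho\dd\rho.
\]
On the other hand,
\[
(ff'-gg')^2=(f^2-g^2)(f'^2-g'^2)+(fg'-gf')^2.
\]
The double integral of the first term on the right is
$(\int(f^2-g^2)\dd\rho)^2\le\int(f^2-g^2)^2\dd\rho$. Since
$F_\rho(w)\ge\inf F_\rho$, the proposition follows. \qed

\appendix

\section{The critical temperature, proof of Theorem \ref{thm:main}(d)}

In both appendices $r=r_*$ and $\beta=\beta_c(r)$. We drop the index $r$ from $Z$
and $\mu$, and write $V=\bT^d_n$. On the grid, the role of the critical value is
played by $\beta_n=\beta/\bar J_n$. As in mean field \cite{EW90,GRW10}, the
weights of the competing phases are decided by terms of order one in $\log Z$. We
therefore need the following bound, proved in Appendix~\ref{app:bound}.

\begin{lemma}\label{lem:bound}
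There is $C'<\infty$ such that $1\le Z_{\Lambda,b}\le C'$ for all $n$, all
$\Lambda\subseteq V$ and all $0\le b\le\beta_n$.
\end{lemma}

\emph{Suppose that \eqref{eq:criterion} fails.} Then
$N(\beta_n-\beta)\to\infty$. For $\Lambda_n\Rightarrow\rho$, $\eps>0$ and large
$n$,
\[
\mu_{\Lambda_n,\beta}(Q\ge\eps N)\le
e^{-\eps N(\beta_n-\beta)}\frac{Z_{\Lambda_n,\beta_n}}{Z_{\Lambda_n,\beta}}
\longrightarrow0.
\]
With probability tending to one, the function $m$ of Lemma~\ref{lem:count}(b)
thus satisfies $E_\rho(m)\le2\eps$ and $F_\rho(m)\le\eps$. Then
Theorem~\ref{thm:EW} gives
\[
\beta\int|m|^2\dd\rho\le\int I(m)\dd\rho=F_\rho(m)+\beta E_\rho(m)
\le(1+2\beta)\eps.
\]
So $\|h_\xi\|_\infty\to0$ in probability, and $D_r(u_n,\Lambda_n)\to1$. All other
class sizes are covered by Section~\ref{sec:gibbs}. The model is sequentially
Gibbs.

\smallskip
\emph{Suppose that \eqref{eq:criterion} holds.} Let $k$ be a class of size $r$,
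and assume that the profile with $\nu[k]=\lambda$ is regular. Take $u_n=0$, with
class $k$ on a set $\Lambda_n\subseteq V\setminus\{0\}$ such that
$|\Lambda_n|/N\to1$, and other classes elsewhere. In \eqref{eq:kernel}, the weight
of each class $i\ne k$ tends to $r_i$. Regularity therefore forces
$D_r(0,\Lambda_n)$ to have the same limit for all such sequences. This limit is
$1$: apply \eqref{eq:disordered} to the sets
$A_{n,\lfloor tN\rfloor}\setminus\{0\}$ of Section~\ref{sec:nongibbs} for each
$t<1$, and let $t=t_n\uparrow1$ slowly enough.

In particular, $D_r(0,V\setminus\{0\})\to1$. On vectors with coordinate sum zero
we have $\psi\ge1$, with equality only at $0$. Hence $h_\xi(0)\to0$ in probability
under $\mu_{V\setminus\{0\},\beta}$. The same holds under $\mu_{V,\beta}$, because
adding one spin changes $Q$ by $O(1)$ and $h_\xi$ by $O(1/N)$. By translation
invariance,
\begin{equation}\label{eq:noenergy}
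\mu_{V,\beta}\big[|Q|/N\big]\le\mu_{V,\beta}\big[|h_\xi(0)|\big]\to0.
\end{equation}

Let $\Pi$ be the law of independent spins on $V$, each with mean $m_*$. Then
$\Pi[Q]\ge N\bar J_n|m_*|^2$, and the variance of $Q$ under $\Pi$ is $O(N)$. So
the event $G=\{Q\ge N|m_*|^2/2\}$ satisfies $\Pi(G)\to1$. Put
$b=\min\{\beta,\beta_n\}$. Since $I(m_*)=\beta|m_*|^2$, the relative entropy
\[
H(\Pi\,|\,\mu_{V,b})=NI(m_*)-b\,\Pi[Q]+\log Z_{V,b}
\le\beta|m_*|^2N(1-\bar J_n)_++\log C'
\]
is bounded along a subsequence. By the entropy inequality
\[
\Pi(G)\log\frac1{\mu_{V,b}(G)}\le H(\Pi\,|\,\mu_{V,b})+\log2,
\]
$\mu_{V,b}(G)$ stays away from $0$ along that subsequence. Finally
$\mu_{V,\beta}(G)\ge\mu_{V,b}(G)$, because the density of $\mu_{V,\beta}$ with
respect to $\mu_{V,b}$ is a non-decreasing function of $Q$. This contradicts
\eqref{eq:noenergy}. \qed

\section{Bounded partition functions, proof of Lemma \ref{lem:bound}}
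\label{app:bound}

Let $\bE$ denote expectation over independent uniform spins, which are centred.
Averaging $Q$ over some of the spins leaves the $Q$ of the others plus
non-negative diagonal terms. Jensen's inequality therefore gives
\[
1\le Z_{\Lambda,b}\le Z_{V,b}\le(Z_{V,\beta_n})^{b/\beta_n}.
\]
It remains to bound $Z_{V,\beta_n}$. We compare with independent mean-field
models on finitely many cubes, using the Hubbard-Stratonovich transformation and
a symmetrization argument in the style of \cite{HW71}.

\smallskip
\emph{Step 1: Mean field.} We claim that
\[
C_0:=\sup_{M\ge1}\bE\exp\{\beta|\xi_1+\dots+\xi_M|^2/M\}<\infty.
\]
The Hessian form of $I$ at $m$ is $\sum_az_a^2/(\frac1r+m_a)$, for
$\sum_az_a=0$. At $0$ it equals $r|z|^2$. At $m_*$ it equals
\[
\frac r{r-1}z_1^2+r(r-1)\sum_{a\ge2}z_a^2\ \ge\ r|z|^2,
\]
since $z_1^2\le(r-1)\sum_{a\ge2}z_a^2$. Also $2\beta<r$, by the inequality
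$2\log x<x-1/x$ at $x=r-1$. So the finitely many zeros of the non-negative
function $I(m)-\beta|m|^2$ are non-degenerate, and they lie in the relative
interior of $S_r$. Near them, Stirling's formula bounds the probability of the
average $m$ by $O(M^{-(r-1)/2})e^{-MI(m)}$. The resulting Gaussian sums, over an
$(r-1)$-dimensional lattice of mesh $1/M$, are $O(M^{(r-1)/2})$, so these averages
contribute $O(1)$. The other averages contribute at most $(M+1)^re^{-cM}$ for some
$c>0$. This proves the claim.

\smallskip
\emph{Step 2: Comparison of quadratic forms.} Let
$K_{xy}=J(x-y)/(N\bar J_n)$, so that $\beta_nQ=\beta\ip\xi{K\xi}$ in the Euclidean
inner product of $(\bR^r)^V$. The matrix $K$ is symmetric and stochastic, with
entries at least $\kappa/N$, where $\kappa=\min J/\max J$. Subtracting $\kappa/N$
from each entry shows that $\ip\zeta{K\zeta}\le(1-\kappa)\|\zeta\|^2$ whenever
$\zeta$ is orthogonal to the constants.

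Take the partition of Section~\ref{sec:count}, with parameter $\delta$ and $L$
cubes. Let $P$ be the orthogonal projection which averages over each cube.
Decompose $\xi=\bar\xi+\zeta+\omega$ orthogonally, with $\bar\xi$ constant and
$\omega=(1-P)\xi$. Using
$2\ip\zeta{K\omega}\le\kappa\|\zeta\|^2+\kappa^{-1}\|K\omega\|^2$, we get
\begin{equation}\label{eq:forms}
\ip\xi{K\xi}\le\|P\xi\|^2+\ip\xi{R\xi},\qquad R=(1-P)(1+\kappa^{-1}K)K(1-P).
\end{equation}
The entries of $K(1-P)$ are at most $\delta/(N\min J)$ in absolute value. The rows
of $(1-P)(1+\kappa^{-1}K)$ have $\ell^1$-norm at most $2(1+\kappa^{-1})$. We can
thus fix $\delta$, independently of $n$, so that $r\beta|R_{xy}|\le1/(4N)$ for all
$x,y$.

\smallskip
\emph{Step 3: The remainder.} By Step 1, $\bE e^{\beta\|P\xi\|^2}\le C_0^L$. The
weight $e^{\beta\|P\xi\|^2}$ is the average of $e^{\sqrt{2\beta}\ip{PX}\xi}$ over a
standard Gaussian vector $X$. So the uniform measure tilted by this weight is a
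mixture of product measures whose one-site marginals are constant on each cube. By
\eqref{eq:forms}, it suffices to bound $\bE'e^{\beta\ip\xi{R\xi}}$ uniformly over
expectations $\bE'$ with respect to such product measures.

The symmetric matrix $R$ annihilates $\bE'\xi$. Let $\xi'$ be an independent copy
of $\xi$, and $Y=\xi-\xi'$. Then
\[
\beta\,\bE'\big[\ip Y{RY}\,\big|\,\xi\big]
=\beta\ip\xi{R\xi}+\beta\sum_xR_{xx}\,\bE'|\xi'_x-\bE'\xi'_x|^2
\ge\beta\ip\xi{R\xi}-1.
\]
Jensen's inequality, followed by H\"older's inequality over the $r$ coordinates,
gives
\[
\bE'e^{\beta\ip\xi{R\xi}}\le
e\,\max_a\bE'\exp\Big\{r\beta\sum_{x,y}R_{xy}Y_{x,a}Y_{y,a}\Big\}.
\]
For fixed $a$, the variables $Y_{x,a}$ are independent, symmetric and bounded by
$1$. Their mixed moments are therefore non-negative and at most those of
independent standard Gaussians $X_x$. Expanding the exponential, we bound the last
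expectation by the mean of $\exp\{(\sum_xX_x)^2/(4N)\}$, which is $\sqrt2$. Hence
$Z_{V,\beta_n}\le e\sqrt2\,C_0^L$. \qed

\end{document}
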